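\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,mathtools,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ETop}{\textup{(ET4)}$^{\mathsf{op}}$}

\begin{document}

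\title[A short proof of the extriangulated resolution theorem]{A short proof of the resolution theorem for extriangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grothendieck's Resolution Theorem computes $K_0$ of an exact category from a subcategory that resolves every object in finitely many steps. Ogawa and Shah extended it to extriangulated categories. We give a short proof of their theorem by treating the Euler characteristic as a set-valued function. A single inclusion of sets, proved with one pullback and two applications of the octahedral axiom, shows both that this function is single-valued and that it is additive. The proof does not need the subcategory to be extension-closed.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

One of the first results of algebraic $K$-theory says that coherent sheaves and vector bundles on a nonsingular quasi-projective variety have the same Grothendieck group \cite[\S4]{BS58}. The isomorphism sends a sheaf to its Euler characteristic, that is, to the alternating sum of the terms of a finite locally free resolution. The abstract form of this result is Grothendieck's Resolution Theorem (see \cite[Ch.~VIII, Thm.~4.2]{Bas68}), which Quillen later proved for all higher $K$-groups \cite[\S4]{Qui73}.

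Ogawa and Shah \cite[Thm.~4.5]{OS24} carried the statement for $K_0$ over to the extriangulated categories of Nakaoka--Palu \cite{NP19}, and applied it to the index. The purpose of this article is to give a simpler proof of their theorem, in the following form.

\begin{mainthm}[Theorem~\ref{thm:resolution}]\label{ThmA}
Let $\CC$ be a skeletally small extriangulated category, and let $\X$ be an additive subcategory containing the cocone of every deflation between two of its objects. If all objects of $\CC$ have finite $\X$-resolutions, then the inclusion induces an isomorphism $K_0(\X)\cong K_0(\CC)$, whose inverse is the Euler characteristic.
\end{mainthm}

The theorem of \cite{OS24} is the case in which $\X$ is also extension-closed.

Two things must be shown: the Euler characteristic is independent of the resolution, and it is additive on conflations. Classically, both are obtained by building chain maps between resolutions; see \cite[\S4]{BS58}, or the mapping cone argument for \cite[Ch.~II, Thm.~7.6]{Wei13}. The proof in \cite{OS24} follows Quillen in filtering $\CC$ by the subcategories $\X_i$ of objects with a resolution of length at most $i$. It shows that each $\X_i$ is extension-closed, inverts each map $K_0(\X_i)\to K_0(\X_{i+1})$, and passes to the colimit.

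Other approaches have appeared since. In \cite{OS24b}, Ogawa and Shah obtain the index isomorphism from a localization theorem for weak Waldhausen categories, and note that this process recovers their resolution theorem. Wang \cite[\S3]{Wan25} uses Schanuel and horseshoe arguments for subcategories satisfying a rigidity condition. For resolution theorems in the higher $K$-theory of exact $\infty$-categories, see Harpaz--Marlowe \cite{HM26} and the references there.

Our proof never compares two resolutions of an object, and it does not filter $\CC$. Let $V(C)\subseteq K_0(\X)$ be the \emph{set} of alternating sums of all finite $\X$-resolutions of $C$. We prove the following weak form of additivity before knowing that $V(C)$ has only one element.

\begin{mainprop}[Proposition~\ref{prop:inclusion}]\label{PropB}
Under the hypotheses of Theorem~\ref{ThmA}, every conflation $A\to B\to C$ satisfies $V(C)\subseteq V(B)-V(A)$.
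\end{mainprop}

This is easy because only the resolution of $C$ is given. We are free to choose those of $A$ and $B$, and their lengths do not matter. Yet it is enough. Applied to the conflations that make up one resolution of $C$, it shows that $V(C)$ is a singleton, and for singletons the inclusion is exactly additivity.

The two standard facts that we use are stated in \S\ref{sec:ET}. The whole proof is in \S\ref{subsec:proof}, where Remark~\ref{rem:comparison} identifies the steps that come from earlier work. In \S\ref{sec:index} we recall how the index isomorphisms of \cite{OS24} follow.

\medskip
\noindent\textbf{Notation and conventions.}
Subcategories are full and closed under isomorphisms, and an additive subcategory contains the zero objects. For subsets $S,T$ and an element $g$ of an abelian group, we write $S-T=\{s-t\mid s\in S,\ t\in T\}$ and $g-T=\{g\}-T$.

\section{Extriangulated categories}\label{sec:ET}

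Let $\CC=(\CC,\BE,\fs)$ be an extriangulated category in the sense of \cite[Def.~2.12]{NP19}. A \emph{conflation} is a sequence $A\to B\to C$ realizing an element of $\BE(C,A)$. The morphism $B\to C$ is then a \emph{deflation}, with \emph{cocone} $A$. Conflations are closed under isomorphisms of sequences \cite[Prop.~3.7]{NP19}, and the zero element of $\BE(C,A)$ is realized by the split sequence $A\to A\oplus C\to C$. In particular, $0\to C\xrightarrow{\mathrm{id}}C$ is a conflation. Moreover, $\BE(0,A)=0$, so a conflation $A\to B\to 0$ splits and gives $A\cong B$.

We need two ways of producing new conflations. The first is the pullback of two deflations \cite[Prop.~3.15]{NP19}, and the second is the octahedral axiom \ETop\ of \cite[Def.~2.12]{NP19}. We state only the parts that we use.

\begin{enumerate}[leftmargin=3em,itemsep=4pt]
\item[(P)] Given conflations $A_1\to B_1\to C$ and $A_2\to B_2\to C$, there are an object $P$ and conflations
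\[
A_1\to P\to B_2\qquad\text{and}\qquad A_2\to P\to B_1.
\]
\item[(O)] Given conflations $K\to Y\to P$ and $L\to P\to Q$, there are an object $M$ and conflations
\[
M\to Y\to Q\qquad\text{and}\qquad K\to M\to L.
\]
\end{enumerate}

In an exact category, the object $P$ in (P) is $B_1\times_C B_2$, and the object $M$ in (O) is the kernel of the composite $Y\to P\to Q$.

\section{The extriangulated resolution theorem}\label{sec:resolution}

Throughout this section, $\CC$ is a skeletally small extriangulated category and $\X\subseteq\CC$ is an additive subcategory.

\begin{definition}
The \emph{Grothendieck group} $K_0(\X)$ is the abelian group with a generator $[X]$ for each isomorphism class in $\X$, and a relation $[B]=[A]+[C]$ for each conflation $A\to B\to C$ with $A,B,C\in\X$.
\end{definition}

Taking $\X=\CC$ gives the usual group $K_0(\CC)$. If $\X$ is extension-closed, then $K_0(\X)$ is the Grothendieck group of the inherited extriangulated category $(\X,\BE|_\X,\fs|_\X)$, which is the group considered in \cite{OS24}.

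\begin{definition}\label{def:resolution}
(cf.\ \cite[Def.~4.2]{OS24})
A \emph{presentation} of $C\in\CC$ is a conflation $C'\to X\to C$ with $X\in\X$. A \emph{finite $\X$-resolution}
\begin{equation}\label{eq:resolution}
X_n\to\cdots\to X_1\to X_0\to C
\end{equation}
is a complex spliced from presentations $C_{i+1}\to X_i\to C_i$ for $0\leq i<n$, where $n\geq0$, $C_0=C$ and $C_n=X_n\in\X$.
\end{definition}

\begin{theorem}[Extriangulated Resolution Theorem]\label{thm:resolution}
Suppose that the following conditions hold.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} If $A\to B\to C$ is a conflation with $B,C\in\X$, then $A\in\X$.
\item\label{R2} Every object of $\CC$ has a finite $\X$-resolution.
\end{enumerate}
Then the homomorphism $\iota\colon K_0(\X)\to K_0(\CC)$ given by $[X]\mapsto[X]$ is an isomorphism, and
\[
\iota^{-1}[C]=\sum_{i=0}^{n}(-1)^i[X_i]
\]
for every finite $\X$-resolution \eqref{eq:resolution} of an object $C\in\CC$.
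\end{theorem}

The dual statement, for coresolutions, follows by passing to the opposite category. The next example shows that the hypotheses are strictly weaker than those of \cite[Thm.~4.5]{OS24}.

\begin{example}
Let $\CC$ be the category of finitely generated abelian groups, and let $\X$ consist of the groups whose torsion subgroup is killed by $2$. Then $\X$ is closed under subgroups and contains the free groups in $\CC$, so \ref{R1} and \ref{R2} hold. It is not extension-closed, since it contains $\BZ/2$ but not $\BZ/4$.
\end{example}

\subsection{The proof of Theorem~\ref{thm:resolution}}\label{subsec:proof}

\begin{setup}
In this subsection we assume \ref{R1} and \ref{R2}.
\end{setup}

It is convenient to continue each resolution until it reaches zero. A \emph{tower of height $m\geq0$} over $C$ is a list of presentations
\begin{equation}\label{eq:tower}
C_{i+1}\to X_i\to C_i\quad(0\leq i<m),\qquad\text{with } C_0=C \text{ and } C_m\cong0.
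\end{equation}
Its \emph{value} is $\sum_{0\leq i<m}(-1)^i[X_i]\in K_0(\X)$. Let $V(C)$ be the set of values of all towers over $C$. It depends only on the isomorphism class of $C$.

Appending $0\to X_n\to X_n$ turns a resolution \eqref{eq:resolution} into a tower of value $\sum_{i=0}^n(-1)^i[X_i]$. Hence, by \ref{R2}, every object $C$ has a presentation and $V(C)\neq\varnothing$.

A presentation of $C$, followed by a tower over its first term, is a tower over $C$. Thus
\begin{equation}\label{eq:prepend}
[X]-V(C')\subseteq V(C)\qquad\text{for every presentation } C'\to X\to C.
\end{equation}
In a tower \eqref{eq:tower} over an object of $\X$, all the $C_i$ lie in $\X$ by repeated use of \ref{R1}. Then $[X_i]=[C_i]+[C_{i+1}]$ in $K_0(\X)$, and the value telescopes to $[C_0]$. Thus
\begin{equation}\label{eq:onX}
V(X)=\{[X]\}\qquad\text{for every } X\in\X.
\end{equation}

The only construction in the proof is the following weak horseshoe lemma.

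\begin{lemma}\label{lem:grid}
Any conflation $A\to B\to C$ and any presentation $C'\to X_C\to C$ can be completed to an array
\[
\begin{tikzcd}[row sep=0.5cm]
A'\arrow{r}\arrow{d}&B'\arrow{r}\arrow{d}&C'\arrow{d}\\
X_A\arrow{r}\arrow{d}&X_B\arrow{r}\arrow{d}&X_C\arrow{d}\\
A\arrow{r}&B\arrow{r}&C
\end{tikzcd}
\]
whose rows are conflations and whose columns are presentations. \textup{(}We neither claim nor use that the squares commute.\textup{)}
\end{lemma}

\begin{proof}
By (P), there are conflations $A\to P\to X_C$ and $C'\to P\to B$. Choose any presentation $A'\to X_B\to P$. Applying (O) to this presentation and $A\to P\to X_C$ gives conflations
\[
X_A\to X_B\to X_C\qquad\text{and}\qquad A'\to X_A\to A,
\]
and $X_A\in\X$ by \ref{R1}. Applying (O) to the same presentation and $C'\to P\to B$ gives conflations
\[
B'\to X_B\to B\qquad\text{and}\qquad A'\to B'\to C'.\qedhere
\]
\end{proof}

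\begin{proposition}\label{prop:inclusion}
For every conflation $A\to B\to C$, we have $V(C)\subseteq V(B)-V(A)$.
\end{proposition}

\begin{proof}
Let $c$ be the value of a tower of height $m$ over $C$. We show that $c\in V(B)-V(A)$ by induction on $m$, for all conflations at once.

If $m=0$, then $c=0$ and $C\cong0$. So $A\cong B$, and $c=a-a$ for any element $a$ of the non-empty set $V(A)=V(B)$.

If $m>0$, let $C'\to X_C\to C$ be the first presentation of the tower. Then $c=[X_C]-c'$, where $c'$ is the value of a tower of height $m-1$ over $C'$. Take an array as in Lemma~\ref{lem:grid}. The induction hypothesis, applied to the top row, gives $c'=b'-a'$ with $b'\in V(B')$ and $a'\in V(A')$. The middle row gives $[X_C]=[X_B]-[X_A]$ in $K_0(\X)$. Therefore
\[
c=\bigl([X_B]-b'\bigr)-\bigl([X_A]-a'\bigr),
\]
which lies in $V(B)-V(A)$ by \eqref{eq:prepend}.
\end{proof}

The theorem follows by using this inclusion twice.

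\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
Let $C\in\CC$ and choose a tower \eqref{eq:tower} over it. Proposition~\ref{prop:inclusion} and \eqref{eq:onX} give
\[
V(C_i)\subseteq[X_i]-V(C_{i+1})\quad(0\leq i<m)\qquad\text{and}\qquad V(C_m)=\{0\}.
\]
Hence $|V(C_0)|\leq\dots\leq|V(C_m)|=1$, so the non-empty set $V(C)$ has exactly one element $\chi(C)$. In particular, $\chi(C)$ is the alternating sum of every finite $\X$-resolution of $C$.

Proposition~\ref{prop:inclusion} now says that $\chi(C)=\chi(B)-\chi(A)$ for every conflation $A\to B\to C$. So $\chi$ defines a homomorphism $K_0(\CC)\to K_0(\X)$. We have $\chi\iota=\mathrm{id}$ by \eqref{eq:onX}. Finally, in $K_0(\CC)$,
\[
\iota\chi(C)=\sum_{0\leq i<m}(-1)^i\bigl([C_i]+[C_{i+1}]\bigr)=[C].\qedhere
\]
\end{proof}

\begin{remark}\label{rem:comparison}
Covering a pullback by an object of $\X$ is a classical device, found already in \cite[\S4]{BS58}, and we claim no novelty for Lemma~\ref{lem:grid}. Indeed, its use of (P) and its first use of (O) are the opening two steps of the proof of \cite[Prop.~4.7]{OS24}. What we add is the set-valued Proposition~\ref{prop:inclusion}, and the observation that independence of the resolution follows from its case $B\in\X$.

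This removes the following parts of the proof in \cite{OS24}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item To show that $\X_{i+1}$ is extension-closed, one must bound the length of a resolution of $B$. For this, \cite[Prop.~4.7]{OS24} enlarges the cover of $P$ by a prescribed cover of $A$, and identifies the new cocone using \cite[Cor.~3.16]{NP19}, the dual of \cite[Prop.~1.20]{LN19} and a second pullback. Our induction involves only the tower over $C$, so any cover of $P$ will do.
\item The inverse of $K_0(\X_i)\to K_0(\X_{i+1})$ in \cite[Prop.~4.8]{OS24} needs a third pullback to be well-defined, and then a proof of additivity, which is left to the reader there. Here both properties come from Proposition~\ref{prop:inclusion}.
\item There are no intermediate groups $K_0(\X_i)$, and so there is no colimit to identify.
\end{enumerate}
\end{remark}

\section{Application to the index}\label{sec:index}

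For completeness, we recall the argument of \cite[Cor.~5.6, Thm.~6.5]{OS24} that turns the theorem into an index isomorphism. Let $\X$ be an additive subcategory, closed under direct summands, of a skeletally small extriangulated category $(\CC,\BE,\fs)$. By \cite[Props.~3.16, 3.19]{HLN21}, restricting $\fs$ to the subfunctor
\[
\BE^\X_R(C,A)=\{\delta\in\BE(C,A)\mid x^*\delta=0\text{ for all }x\colon X\to C\text{ with }X\in\X\}
\]
gives an extriangulated category $\CC^\X_R$. Write $K_0^{\mathsf{sp}}(\X)$ for the Grothendieck group of $\X$ with relations from split sequences only.

\begin{corollary}
If every object has a finite $\X$-resolution \eqref{eq:resolution} in $\CC^\X_R$, then the index $[C]\mapsto\sum_{i=0}^n(-1)^i[X_i]$ is a well-defined isomorphism $K_0(\CC^\X_R)\to K_0^{\mathsf{sp}}(\X)$.
\end{corollary}

\begin{proof}
Taking $x=\mathrm{id}_X$ shows that $\BE^\X_R(X,-)=0$ for $X\in\X$. So every conflation of $\CC^\X_R$ ending in $\X$ splits. It follows that \ref{R1} holds in $\CC^\X_R$, and that $K_0(\X)$, computed in $\CC^\X_R$, is $K_0^{\mathsf{sp}}(\X)$. Now apply Theorem~\ref{thm:resolution}.
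\end{proof}

The hypothesis holds when $\X$ is $n$-cluster tilting in an idempotent complete triangulated category (with $n\geq2$) or in an abelian category; see \cite[Exam.~4.3, \S6]{OS24}.

\end{document}
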